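\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathscr X}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{A Short Proof of the Steady Bifurcation Theorem\\
for a Sphere Falling in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

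\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Galdi's necessary and sufficient
conditions for steady bifurcation from the vertical fall of a sphere in a
Navier--Stokes liquid. The difficulties due to the unbounded flow region are
reduced to one elementary inequality for the Fourier transform of the velocity.
The critical eigenvalue and the bifurcating curve are then both read off from a
single scalar function. The basic branch need only be of class $C^1$.
\end{abstract}

\section*{Introduction}

Steady bifurcation of a viscous flow in a bounded container is governed by a
compact perturbation of the identity, so that classical theory applies directly.
Outside a body this compactness is lost, and $0$ lies in the essential spectrum
of the usual linearization. For a body in prescribed motion, Galdi
\cite{Gfur,Gce} overcame the obstruction by working with velocity fields that
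have a finite Dirichlet integral and whose streamwise derivative lies in the
dual space.

In \cite{G} he carried this approach over to a sphere falling freely under
gravity. The main result there, \cite[Theorem 3.1]{G}, involves a linear operator
$\sM(\lambda)$ that depends on the Galilei number $\lambda$. Bifurcation at
$\lambda_0$ requires $1$ to be an eigenvalue of $\lambda_0\sM(\lambda_0)$. If this
eigenvalue is simple and crosses $1$ with non-zero speed, exactly one curve of
solutions branches off. Homogeneous spaces of the same kind were later used for
time-periodic bifurcation of the sphere \cite{Gper} and for steady bifurcation of
a spring-mounted body \cite{BGG}.

The proof in \cite{G}, the only one we know of, rests on two properties of the
underlying space $\X$: it is embedded in $L^4$, and
$\langle\partial_1u,u\rangle=0$ for all $u\in\X$. Both are imported from
\cite[Propositions 1.1 and 1.2]{Gfur} by lifting the boundary data. The Oseen
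operator is then inverted by the Galerkin method, and the remaining linear terms
are shown to be compact with the help of the reflexivity of $\X$. Finally, a
perturbation theorem for simple eigenvalues \cite[Corollary 79.16]{Z} is matched,
through an adjoint eigenvector, with an abstract bifurcation theorem
\cite[Theorem 4.1.12]{Be}.

Our aim is to prove the theorem without quoting any of these results. The main
observation is that every $u\in\X$, continued into the sphere by its rigid
motion, satisfies
\[
\int_{\R^3}\frac{k_1^2}{|k|^2}\,|\widehat u(k)|^2\,dk\le c\,\|u\|_{\X}^2 .
\]
This is obtained by testing with a curl (Lemma \ref{l:fourier}), with no use of
the pressure or of estimates for the Oseen system. Both properties of $\X$ follow
from it in a few lines, and the Oseen operator is then inverted by Pythagoras'
theorem. For the nonlinear part, we place the eigenvalue problem and the
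bifurcation problem in one equation and solve it by the implicit function
theorem. This gives a scalar function $\widetilde\mu(\lambda,s)$. Its restriction
to $s=0$ is the critical eigenvalue, and its level set $\widetilde\mu=1$ is the
bifurcating curve. Besides elementary Hilbert space theory and the implicit
function theorem, we use only the theorems of Plancherel and Rellich, the
Poincar\'e and Sobolev inequalities, and the Fredholm alternative.

The setting and the theorem are Galdi's, as are, in substance, the statements of
Lemmas \ref{l:L4} and \ref{l:skew}--\ref{l:compact}. Several devices below are
classical: the rigid extension into the body \cite{Gah}, passage to the whole
space by a cut-off and truncation of a vector potential \cite{Gab}, iteration of
a one-dimensional embedding, and the range argument behind the basic criterion
for self-adjointness \cite[Theorem VIII.3]{RS}.\footnote{We have not had the text
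of \cite{Gfur} at hand. As we recall it, the $L^4$ embedding is there also reduced
to the whole space, and is then derived from $L^q$ estimates for the Oseen
system.} Division by the amplitude, and continuation of a simple eigenvalue by the
implicit function theorem, are taken from Crandall and Rabinowitz \cite{CR1,CR2}.
We merely perform the two steps at once. Nonlinearly perturbed eigenvalue problems
on the unit sphere, such as \eqref{e:master}, are studied in \cite{CFP}.

Section 1 sets up the problem and proves the Fourier inequality and the $L^4$
embedding. Section 2 treats the linearized operator. Section 3 contains the
theorem and its proof.

\section{The Problem and its Functional Formulation}

Let $B_r$ be the open ball of radius $r$ about the origin. In dimensionless
variables the sphere is $\overline{B_1}$, the liquid fills
$\Omega=\R^3\setminus\overline{B_1}$, and gravity points along $e_1$. A steady
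fall with translational velocity $\xi e_1$ and angular velocity $\omega$ solves
\begin{equation}\label{e:ns}
\begin{gathered}
\Delta v+\lambda\,\xi\,\partial_1v=\lambda\,v\cdot\nabla v+\nabla p,\qquad
\Div v=0\quad\text{in }\Omega,\\
v=\xi e_1+\omega\times x\quad\text{on }\partial\Omega,\qquad
v\to0\quad\text{as }|x|\to\infty,\\
\int_{\partial\Omega}\TT(v,p)\cdot n=\lambda e_1,\qquad
\int_{\partial\Omega}x\times\TT(v,p)\cdot n=0 .
\end{gathered}
\end{equation}
Here $\lambda>0$, $n$ is the outer normal of $\Omega$, $\DD(v)$ is the symmetric
part of $\nabla v$, and $\TT(v,p)=-p\,\mathrm{Id}+2\DD(v)$. We write
$(\cdot,\cdot)$ for the scalar product of $L^2(\R^3)$, $\|\cdot\|_q$ for the norm
of $L^q(\R^3)$, and $c$ for absolute constants.

We use the spaces of \cite{G}, with every field continued into $B_1$ by its rigid
motion. Thus $\cC$ consists of the real solenoidal fields
$\varphi\in C_0^\infty(\R^3)$ that have the form
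$\xi_\varphi e_1+\omega_\varphi\times x$ near $\overline{B_1}$, and $\cH$ is the
completion of $\cC$ for the scalar product
\begin{equation}\label{e:sp}
[u,w]:=2\int_\Omega\DD(u):\DD(w)=(\nabla u,\nabla w),\qquad\|u\|:=[u,u]^{1/2}.
\end{equation}
By Sobolev's inequality, each $u\in\cH$ is a solenoidal field in $L^6(\R^3)$ that
equals $\xi_ue_1+\omega_u\times x$ in $B_1$. Since $\xi_ue_1$ is its mean over
$B_1$, we have $|\xi_u|\le c\|u\|$. Moreover,
\begin{equation}\label{e:ball}
\int_{B_1}\partial_1u\cdot w=|B_1|\,\xi_w\,(\omega_u\times e_1)\cdot e_1=0,
\qquad u,w\in\cH,
\end{equation}
so for $\varphi\in\cC$ the integral $(\partial_1u,\varphi)$ may be taken over
either $\Omega$ or $\R^3$.

The space $\X$ consists of those $u\in\cH$ for which
$\varphi\mapsto(\partial_1u,\varphi)$ is bounded on $\cC$ in the norm of $\cH$.
Equivalently, there is a (unique) element $\sA u\in\cH$ such that
\begin{equation}\label{e:A}
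[\sA u,\varphi]=(\partial_1u,\varphi)\qquad\text{for all }\varphi\in\cC .
\end{equation}
This identity is preserved under limits of $(u,\sA u)$ in $\cH\times\cH$. Hence
$\X$ is a Hilbert space for the scalar product
$(u,w)_\X:=[u,w]+[\sA u,\sA w]$. Its norm is equivalent to the norm
$\|u\|+\|\sA u\|$, which up to normalization is that of \cite{G}.

The unitary Fourier transform extends from $\cC$ to an isometry
$u\mapsto\widehat u$ of $\cH$ into $L^2(|k|^2dk)$, with
$\widehat{\partial_lu}=ik_l\widehat u$ and $k\cdot\widehat u=0$. For $j\ge1$, let
$u^{(j)}$ be the field whose transform equals $\widehat u$ for $|k|>1/j$ and
vanishes elsewhere. It is real, solenoidal and in $W^{1,2}(\R^3)$. As
$j\to\infty$, $\nabla u^{(j)}\to\nabla u$ in $L^2$, and so $u^{(j)}\to u$ in
$L^6$.

\begin{lemma}\label{l:fourier}
For every $u\in\X$,
\[
\int_{\R^3}\frac{k_1^2}{|k|^2}\,|\widehat u|^2\,dk\le c\,\|u\|_\X^2 .
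\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. Given a vector
field $a\in C_0^\infty(\R^3)$, let $\bar a$ be its mean over $B_2$ and put
$b:=\curl(\zeta(a-\bar a))$. The Poincar\'e and Sobolev inequalities give
\[
\|b\|_2+\|\nabla b\|_2\le c\,\|a-\bar a\|_{W^{2,2}(B_2)}
\le c\,(\|\nabla a\|_6+\|\nabla^2a\|_2)\le c\,\|\Delta a\|_2 .
\]
The field $\varphi:=\curl a-b$ vanishes near $\overline{B_1}$, so it belongs to
$\cC$, and $\|\varphi\|\le c\|\Delta a\|_2$. Therefore
\begin{equation}\label{e:curl}
|(\partial_1u,\curl a)|=\big|[\sA u,\varphi]+(\partial_1u,b)\big|
\le c\,\|u\|_\X\|\Delta a\|_2 .
\end{equation}
By density, this bound on $(\partial_1u,\curl a)$ holds for all
$a\in W^{2,2}(\R^3)$. Choose $a=\Delta^{-2}\curl\partial_1u^{(j)}$, where
$\Delta^{-2}$ is the multiplier $|k|^{-4}$. This field is in $W^{2,2}$ because
the low frequencies have been removed. Since $k\cdot\widehat u=0$, we have
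$\curl a=(-\Delta)^{-1}\partial_1u^{(j)}$ and
$|k\times\widehat u|=|k||\widehat u|$, whence
\[
(\partial_1u,\curl a)=\|\Delta a\|_2^2
=\int_{|k|>1/j}\frac{k_1^2}{|k|^2}\,|\widehat u|^2\,dk .
\]
By \eqref{e:curl}, this finite number is at most $c\|u\|_\X^2$. Let $j\to\infty$.
\end{proof}

\begin{lemma}\label{l:L4}
For every $u\in\X$ we have $\|u\|_4\le c\,\|u\|_\X$.
\end{lemma}

\begin{proof}
Sobolev's inequality on the line \cite[Theorem 1.38]{BCD} states that
\[
\|h\|_{L^4(\R)}^2\le c\int_\R|\tau|^{1/2}|\widehat h(\tau)|^2\,d\tau,
\qquad h\in L^2(\R).
\]
Let $f\in L^2(\R^3)$, and let $g(k_1,x_2,x_3)$ be its Fourier transform in $x_1$.
Applying this inequality in $x_1$, and then Minkowski's, we get
\[
\|f\|_4^2\le c\,\Big\|\int_\R|k_1|^{1/2}|g(k_1,\cdot)|^2dk_1\Big\|_{L^2(\R^2)}
\le c\int_\R|k_1|^{1/2}\|g(k_1,\cdot)\|_{L^4(\R^2)}^2\,dk_1 .
\]
The same step in $x_2$ and $x_3$ yields
$\|f\|_4^2\le c\int|k_1k_2k_3|^{1/2}|\widehat f|^2dk$. Now
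\[
|k_1k_2k_3|^{1/2}\le|k_1|^{1/2}|k|
=\Big(\frac{k_1^2}{|k|^2}\Big)^{1/4}\big(|k|^2\big)^{3/4}
\le\frac{k_1^2}{|k|^2}+|k|^2 .
\]
Thus $\|u^{(j)}\|_4\le c\|u\|_\X$ by Lemma \ref{l:fourier}, and Fatou's lemma
concludes the proof.
\end{proof}

We can now write down the bifurcation equation. Testing \eqref{e:ns} with
$\varphi\in\cC$ gives the weak formulation
\begin{equation}\label{e:weak}
[v,\varphi]=\lambda\,\xi_\varphi+\lambda\,\xi_v\,(\partial_1v,\varphi)
+\lambda\,(v\cdot\DD(\varphi),v)\qquad\text{for all }\varphi\in\cC .
\end{equation}
The convective boundary term is absent because
$\int_{\partial\Omega}(v\cdot n)(v\cdot\varphi)
=-\xi_v\int_{B_1}\partial_1(v\cdot\varphi)=0$ by \eqref{e:ball}. For $u,w\in L^4$,
define $\sQ(u,w)=\sQ(w,u)\in\cH$ by $[\sQ(u,w),\varphi]=(u\cdot\DD(\varphi),w)$.
Then
\begin{equation}\label{e:Q}
\|\sQ(u,w)\|\le\big\||u|\,|w|\big\|_2\le\|u\|_4\|w\|_4 ,
\end{equation}
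and by Lemma \ref{l:L4}
\[
\sB(u):=\xi_u\,\sA u+\sQ(u,u)
\]
is a bounded quadratic, hence smooth, map from $\X$ to $\cH$.

The theorem concerns a given \emph{basic branch}. By this we mean a family of
solutions $v_0=v_0(\lambda)\in\cH\cap L^4$ of \eqref{e:weak} with
$\xi_0=\xi_0(\lambda):=\xi_{v_0}>0$. The rotationally symmetric falls considered
in \cite[Theorem 1.1]{G}, which come from \cite[Theorem 4.7]{Gah} and
\cite[Section X.6]{Gab}, form such a family. Solving \eqref{e:weak} for
$(\partial_1v_0,\varphi)$ shows that $v_0\in\X$. For $u\in\X$, the field
$v_0+u$ solves \eqref{e:weak} if and only if
\begin{equation}\label{e:F}
\sF(\lambda,u):=u-\lambda\,\sM(\lambda)u-\lambda\,\sB(u)=0\quad\text{in }\cH,
\end{equation}
where $\sM(\lambda):\X\to\cH$ is the derivative of $\sB$ at $v_0(\lambda)$:
\begin{equation}\label{e:M}
\sM(\lambda):=\xi_0\,\sA+\sK(\lambda),\qquad
\sK(\lambda)u:=2\,\sQ(u,v_0)+\xi_u\,\sA v_0 .
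\end{equation}
Equation \eqref{e:F} is the one studied in \cite[Theorem 3.1]{G}.\footnote{In
\cite{G} the factor $2$ in \eqref{e:sp}, which comes from the stress tensor, is
omitted. Also, the formula defining $\sM$ there has a minus sign before $\sK$,
whereas the perturbation equation and Remark 3.2 there agree with \eqref{e:M}. Our
proof holds under either convention: omitting the factor only doubles $\sA$ and
$\sQ$, and the sign of $\sK$ is never used.}

\section{Properties of the Linearized Operator}

\begin{lemma}\label{l:skew}
For every $u\in\X$ we have $[\sA u,u]=0$.
\end{lemma}

\begin{proof}
For $\varphi\in\cC$, Plancherel's theorem gives
\[
[\sA u,\varphi]=\int_{\R^3}\frac{ik_1}{|k|}\,\widehat u\cdot
\overline{|k|\widehat\varphi}\;dk .
\]
By Lemma \ref{l:fourier} the right-hand side is continuous in $\varphi\in\cH$, so
we may take $\varphi=u$. The left-hand side is then real and the right-hand side
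purely imaginary. Hence both vanish.
\end{proof}

\begin{lemma}\label{l:oseen}
For every real $\rho\ne0$, the operator $\sI-\rho\sA$ is an isomorphism of $\X$
onto $\cH$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:skew}, $\|u-\rho\sA u\|^2=\|u\|^2+\rho^2\|\sA u\|^2$. The operator
is therefore bounded above and below, and its range is closed. Let $z\in\cH$ be
orthogonal to the range. If $\varphi\in\cC$, integration by parts shows that
$\varphi\in\X$ and that $[\sA\varphi,\psi]=-(\varphi,\partial_1\psi)$ for all
$\psi\in\cC$, hence for all $\psi\in\cH$. Consequently,
\[
0=[\varphi-\rho\sA\varphi,z]=[z,\varphi]+\rho\,(\partial_1z,\varphi)
\qquad\text{for all }\varphi\in\cC .
\]
By \eqref{e:A}, this says that $z\in\X$ and $z=-\rho\sA z$. Thus
$\|z\|^2=-\rho[\sA z,z]=0$.
\end{proof}

\begin{lemma}\label{l:compact}
The operator $\sK(\lambda):\X\to\cH$ is compact, and
$\sI-\lambda\sM(\lambda):\X\to\cH$ is Fredholm of index $0$.
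\end{lemma}

\begin{proof}
If $w\in C_0^\infty(B_r)$, then $\|\sQ(u,w)\|\le\|w\|_\infty\|u\|_{L^2(B_r)}$, so
$\sQ(\cdot,w)$ is compact by Rellich's theorem. Such fields approximate $v_0$ in
$L^4$. By \eqref{e:Q} and Lemma \ref{l:L4}, $\sQ(\cdot,v_0)$ is then a norm limit
of compact operators. The other term in $\sK(\lambda)$ has rank at most one.
Finally, $\sI-\lambda\sM(\lambda)=(\sI-\lambda\xi_0\sA)-\lambda\sK(\lambda)$ is a
compact perturbation of an isomorphism, by Lemma \ref{l:oseen}.
\end{proof}

\section{Conditions for Steady Bifurcation}

Fix $\lambda_0>0$. Throughout this section we assume that, for some integer
$m\ge1$,
\begin{equation}\tag{H}\label{e:H}
\lambda\mapsto v_0(\lambda)\in\X\ \text{ is of class $C^m$ in a neighborhood of }
\lambda_0 .
\end{equation}
The hypothesis of \cite{G} is the case $m=2$. We use \eqref{e:H} only through its
consequence that $\lambda\mapsto\sM(\lambda)$ is $C^m$ in the norm of operators
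from $\X$ to $\cH$. Set
\[
\sL:=\sI-\lambda_0\,\sM(\lambda_0),
\]
and denote its null space and range by $N[\sL]$ and $R[\sL]$. We call
$(\lambda_0,0)$ a \emph{bifurcation point} if it is a limit in $\R\times\X$ of
solutions of \eqref{e:F} with $u\ne0$. As in \cite{G}, $1$ is a \emph{simple
eigenvalue} of $\lambda_0\sM(\lambda_0)$ if
\begin{equation}\label{e:simple}
N[\sL]=\R\,w_1\quad\text{and}\quad w_1\notin R[\sL]
\end{equation}
for some $w_1$, which we normalize by $\|w_1\|_\X=1$.

Consider the following problem for $(\lambda,s,\mu,w)\in\R^3\times\X$:
\begin{equation}\label{e:master}
\mu\,w=\lambda\,\sM(\lambda)w+s\,\lambda\,\sB(w),\qquad\|w\|_\X=1 .
\end{equation}
For $s=0$ it is the eigenvalue problem for $\lambda\sM(\lambda)$. For $\mu=1$ and
$s\ne0$ it says that $u=sw$ is a solution of \eqref{e:F} of norm $|s|$. It is
invariant under the change of sign $(s,w)\mapsto(-s,-w)$.

\begin{lemma}\label{l:limit}
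Let $(\lambda_j,s_j,\mu_j,y_j)$ solve \eqref{e:master}, with
$(\lambda_j,s_j,\mu_j)\to(\lambda_0,0,1)$. Then a subsequence of $(y_j)$ converges
in $\X$ to a unit vector of $N[\sL]$.
\end{lemma}

\begin{proof}
Since $\|y_j\|_\X=1$, \eqref{e:master} gives $\sL y_j\to0$ in $\cH$. Along a
subsequence $\sK(\lambda_0)y_j$ converges, by Lemma \ref{l:compact}. By Lemma
\ref{l:oseen},
\[
y_j=\big(\sI-\lambda_0\xi_0(\lambda_0)\sA\big)^{-1}
\big(\sL y_j+\lambda_0\sK(\lambda_0)y_j\big)
\]
then converges in $\X$. The limit has norm $1$ and lies in $N[\sL]$.
\end{proof}

\begin{lemma}\label{l:ift}
Assume \eqref{e:simple}. There are $\eta>0$ and $C^m$ maps
$\widetilde\mu(\lambda,s)\in\R$, $\widetilde w(\lambda,s)\in\X$, defined for
$|\lambda-\lambda_0|,|s|<\eta$, with the following properties.
\begin{itemize}
\item[\rm(i)] They solve \eqref{e:master}, take the values $1$ and $w_1$ at
$(\lambda_0,0)$, and satisfy $(\widetilde w,w_1)_\X>0$.
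\item[\rm(ii)] Up to the change of sign, every solution of \eqref{e:master} with
$|\lambda-\lambda_0|,|s|,|\mu-1|<\eta$ satisfies $\mu=\widetilde\mu(\lambda,s)$
and $w=\widetilde w(\lambda,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions of \eqref{e:master} are the zeros of the $C^m$ map
\[
(\lambda,s,\mu,w)\mapsto
\big(\mu w-\lambda\sM(\lambda)w-s\lambda\sB(w),\ \|w\|_\X^2-1\big)\in\cH\times\R .
\]
Its derivative with respect to $(\mu,w)$ at $(\lambda_0,0,1,w_1)$ is
\[
(\nu,z)\mapsto\big(\nu w_1+\sL z,\ 2(w_1,z)_\X\big).
\]
Because $\sL$ has index $0$, \eqref{e:simple} gives $\cH=\R w_1\oplus R[\sL]$. The
first component can thus be prescribed arbitrarily. It determines $\nu$, and it
determines $z$ up to a multiple of $w_1$, which the second component fixes. So
the derivative is an isomorphism, and the implicit function theorem gives (i).

If (ii) failed for every small $\eta$, there would be solutions
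$(\lambda_j,s_j,\mu_j,y_j)$ violating it with
$(\lambda_j,s_j,\mu_j)\to(\lambda_0,0,1)$. By Lemma \ref{l:limit}, after passing
to a subsequence and changing sign if necessary, $y_j\to w_1$. This contradicts
the local uniqueness in the implicit function theorem.
\end{proof}

Taking $s=0$, we see that for $\lambda$ near $\lambda_0$ the operator
$\lambda\sM(\lambda)$ has exactly one eigenvalue in $(1-\eta,1+\eta)$, namely
\begin{equation}\label{e:mu}
\mu(\lambda):=\widetilde\mu(\lambda,0).
\end{equation}
This is therefore the eigenvalue that appears in the transversality condition of
\cite{G}. We can now state and prove the theorem.

\begin{theorem}\label{t:main}
Assume \eqref{e:H}.
\begin{itemize}
\item[\rm(a)] If $(\lambda_0,0)$ is a bifurcation point of \eqref{e:F}, then
$\dim N[\sI-\lambda_0\sM(\lambda_0)]\ge1$.
\item[\rm(b)] Let $1$ be a simple eigenvalue of $\lambda_0\sM(\lambda_0)$, and let
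$\mu'(\lambda_0)\ne0$. Then the nontrivial solutions of \eqref{e:F} near
$(\lambda_0,0)$ form exactly one curve through that point. Precisely, there are
$\varepsilon,\delta>0$ and an injective $C^m$ curve
\[
(-\delta,\delta)\ni s\mapsto(\Lambda(s),u(s))\in\R\times\X,\qquad
\Lambda(0)=\lambda_0,\quad u(s)=s\,w_1+o(s),
\]
whose points with $s\ne0$ are exactly the solutions of \eqref{e:F} with
$|\lambda-\lambda_0|<\varepsilon$ and $0<\|u\|_\X<\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $(\lambda_j,u_j)\to(\lambda_0,0)$ be nontrivial solutions. Apply Lemma
\ref{l:limit} with $s_j=\|u_j\|_\X$, $\mu_j=1$ and $y_j=u_j/s_j$.

(b) By Lemma \ref{l:ift}, the solutions of \eqref{e:F} with
$|\lambda-\lambda_0|<\eta$ and $0<\|u\|_\X<\eta$ are exactly the pairs
$(\lambda,s\,\widetilde w(\lambda,s))$ with $0<|s|<\eta$ and
\begin{equation}\label{e:scalar}
\widetilde\mu(\lambda,s)=1 .
\end{equation}
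By \eqref{e:mu}, $\partial_\lambda\widetilde\mu(\lambda_0,0)=\mu'(\lambda_0)\ne0$.
Hence there are $\varepsilon,\delta\in(0,\eta)$ such that, in the rectangle
$|\lambda-\lambda_0|<\varepsilon$, $|s|<\delta$, the solutions of the scalar
equation \eqref{e:scalar} form the graph of a $C^m$ function $\lambda=\Lambda(s)$
with $\Lambda(0)=\lambda_0$. Put $u(s):=s\,\widetilde w(\Lambda(s),s)$. The curve
is injective, since $|s|=\|u(s)\|_\X$ and $s$ has the sign of $(u(s),w_1)_\X$.
\end{proof}

We close with two comments on the statement. Neither is used in the proof.

\begin{remark}
The curve is denoted by $(\lambda,u(\lambda))$ in \cite{G}. We read this in the
sense of the abstract theorem invoked there, which yields a parametrized curve
and allows it to turn at $\lambda_0$, as in a pitchfork. Differentiating
\eqref{e:master} with respect to $s$ at $(\lambda_0,0)$ gives
\[
(\partial_s\widetilde\mu)\,w_1+\sL\,\partial_s\widetilde w=\lambda_0\,\sB(w_1).
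\]
Thus $\Lambda'(0)=-\partial_s\widetilde\mu(\lambda_0,0)/\mu'(\lambda_0)$ is
non-zero exactly when $\sB(w_1)\notin R[\sL]$. In that case $\lambda$ itself is a
$C^m$ parameter along the curve.
\end{remark}

\begin{remark}
The weak formulation \eqref{e:weak} tests only the $e_1$-component of the force
balance in \eqref{e:ns}. If $v_0(\lambda)$ is rotationally symmetric, as in
\cite{G}, the other two components also hold along the bifurcating curve. Indeed,
the rotations $\mathsf R_\theta$ about the $x_1$-axis act isometrically on $\X$
and commute with $\sM(\lambda)$ and $\sB$. By \eqref{e:simple},
$\mathsf R_\theta w_1=\pm w_1$, and the sign is $+$ because
$\mathsf R_\theta=\mathsf R_{\theta/2}^2$. So $\mathsf R_\theta u(s)$ is a
solution with the same norm and the same $w_1$-component as $u(s)$, and it equals
$u(s)$ by Theorem \ref{t:main}(b). The bifurcating flow is therefore rotationally
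symmetric and exerts no transverse force. The argument also shows that an
eigenvalue with a symmetry-breaking eigenvector cannot be simple in the full space
$\X$.
\end{remark}

\end{document}
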